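\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ru}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\tp}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
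\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A short proof of the quantization theorem\\ for conjugacy classes of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a complex classical group. By a theorem of Mudrov, a non-exceptional semisimple conjugacy class of $G$ is quantized by the image of $\C_\hbar[G]$ in the endomorphisms of a generalized Verma module, and the kernel is generated by one matrix polynomial and a central character. We give a short proof, based on one identity for the universal R-matrix and on Hilbert's finiteness theorem for covariants.
\end{abstract}

\tableofcontents

\section{Introduction}

A semisimple conjugacy class of a classical group $G$ is specified by a matrix polynomial equation and by the values of the class functions. It is also a symplectic leaf of the Semenov-Tian-Shansky (STS) bracket on $G$, and one may ask for an equivariant quantization with a presentation of the same kind. For semisimple orbits in Lie algebras, quantizations and their relations are obtained from generalized Verma modules, \cite{DGS,DM,OO}.

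The question for groups was answered by Mudrov, \cite[Theorem 8.2]{M1}. Let $\C_\hbar[G]$ be the subalgebra of $\U_\hbar(\g)$ generated by the entries of the reflection equation (RE) matrix $Q$. With a non-exceptional semisimple element $g$ he associates a generalized Verma module $M$. The theorem says that the image of $\C_\hbar[G]$ in $\End(M)$ quantizes the class of $g$. It also says that the annihilator of $M$ is generated by the minimal polynomial of $Q$ and the kernel of a character of the invariants.

The proof in \cite{M1} has three substantial inputs. The first is the spectrum of $Q$, found from the Shapovalov pairing, Jantzen's irreducibility criterion and a decomposition of tensor products at generic weights. The second is the structure theory of $\C_\hbar[G]$: its flatness, its embedding in $\U_\hbar(\g)$, and the quantum version \cite{M2} of Richardson's freeness theorem, applied to the simply connected cover. The third is the ideal of the classical class, whose proof is deferred there. Later work simplified the first input by means of a filtration, \cite{AM1,AM2}, and supplied the third by the Jacobian criterion, \cite{M3}. This combination is the simplest earlier proof known to us, and it still rests on the second input. Another route to the quantized algebra, which also covers non-Levi classes, uses contravariant forms and extremal projectors, \cite{M4}.

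Here we prove the whole theorem without the structure theory of $\C_\hbar[G]$ and without generic weights. Two observations make this possible.
\begin{itemize}
\item Freeness over the invariants is more than the theorem needs. Finite generation of each isotypic component is enough. It follows in a few lines from Hilbert's theorem, because the entries of $Q$ commute modulo $\hbar$.
\item A Hopf algebra identity puts $Q$ in triangular form directly at the required weight. The resulting formula (\ref{tri}) gives the polynomial equation with its roots, the regularity of the representation at $\hbar=0$, and the classical limits of the central character and of the annihilator. No q-traces have to be computed.
\end{itemize}

Several ideas are borrowed. The filtration in Corollary \ref{poly} is that of \cite{AM1}. The tangent space computation in Proposition \ref{classical} follows \cite{M3}. Lifting classical generators degree by degree, as in Proposition \ref{finite}, is a device used in \cite{GL,M2}; for other quantum versions of Hilbert's theorem, see \cite{DL,BFR}. The last step of the proof is the deformation method of \cite{M1}. All these steps are proved below. We quote only the facts a)--c) of Section \ref{secQG} and textbook material on quantum and algebraic groups.

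Section \ref{secQG} fixes the notation. Section \ref{secA} establishes the two properties of $\C_\hbar[G]$ that we use. Section \ref{secM} computes the action of $Q$. Section \ref{secC} contains the theorem and its proof.

\section{Drinfeld-Jimbo quantum group}
\label{secQG}

Throughout, $G$ is one of the complex groups $SL(N)$, $Sp(N)$ with $N$ even, or $SO(N)$ with $N\geqslant 3$. Let $T$ be its diagonal maximal torus, $\h\subset\g$ the Lie algebras, $\Pi$ the set of simple roots, and $\rho$ the half-sum of positive roots. A fixed positive multiple $(.,.)$ of the Killing form identifies $\mu\in\h^*$ with $h_\mu\in\h$. Characters of $T$ are regarded as elements of $\h^*$, and $\mu(t)$ denotes the value of $\mu$ at $t\in T$. We write $\eta>\mu$ if $\eta-\mu$ is a non-empty sum of positive roots. A bar denotes reduction modulo $\hbar$, so that $\bar E=E/\hbar E$.

\subsection{Quantized universal enveloping algebra}

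Let $\U=\U_\hbar(\g)$ be the $\hbar$-adically complete Drinfeld-Jimbo algebra, generated by $\h$ and $e_\al,f_\al$, $\al\in\Pi$. With $q=e^\hbar$, we take the coproduct
$$
\Delta(e_\al)=e_\al\tp 1+q^{h_\al}\tp e_\al,\qquad
\Delta(f_\al)=f_\al\tp q^{-h_\al}+1\tp f_\al ,
$$
and write $\Delta(b)=b^{(1)}\tp b^{(2)}$. The antipode $\gm$ satisfies $\gm^2(f_\al)=q^{2(\rho,\al)}f_\al$. The adjoint action is $\ad(b)a=b^{(1)}a\,\gm(b^{(2)})$; its invariants are the central elements.

Let $\U^+$ and $\U^-$ be the $\C[[\hbar]]$-subalgebras generated, without completion, by the $e_\al$ and by the $f_\al$. Together with the elements $q^{h_\mu}$, where $\mu$ runs over the characters of $T$, they generate a Hopf subalgebra $\breve\U$. Its localization $\breve\U[\hbar^{-1}]$ is the usual quantum group over the field $\C((\hbar))$.

We use the following standard facts, \cite{D,CP}.
\begin{enumerate}
\item[a)] $\U$ is quasitriangular. Its universal R-matrix $\Ru=\Ru_1\tp\Ru_2$ has the form
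\begin{equation}
\label{R}
\Ru=q^{\Omega_\h}\Bigl(1\tp 1+\hbar\sum_{\bt>0}\Theta_\bt\Bigr),\qquad
\Theta_\bt\in\U^-_{-\bt}\tp\U^+_{\bt},
\end{equation}
where $\Omega_\h\in\h\tp\h$ is the canonical element and the subscripts on $\U^\pm$ are weights.
\item[b)] Conjugation by Drinfeld's element $\gm(\Ru_2)\Ru_1$ equals $\gm^2$. Applying $\gm^{-1}$, we get
\begin{equation}
\label{u}
b\,u=u\,\gm^2(b)\quad\mbox{for all } b\in\U,\qquad\mbox{where } u=\gm^{-1}(\Ru_1)\Ru_2 .
\end{equation}
\item[c)] There is a $\C[[\hbar]]$-algebra isomorphism $\U\simeq\U(\g)[[\hbar]]$ that is the identity modulo $\hbar$. Under it, a $\U$-module $E$ that is finite and free over $\C[[\hbar]]$ becomes isomorphic to $\bar E\tp_\C\C[[\hbar]]$.
\end{enumerate}

\subsection{Isotypic components and the defining representation}

By c), a sum of $\C[[\hbar]]$-finite free $\U$-modules is a locally finite, hence semisimple, $\g$-module. The same holds for each of its subquotients $E$. Thus $E=\oplus_W E_W$, where $W$ runs over the simple finite dimensional $\g$-modules, and the isotypic components $E_W$ are $\C[[\hbar]]$-submodules. The functor $E\mapsto E_W$ is exact. In particular, $\g$-invariants of $\bar E$ lift to $\U$-invariants of $E$.

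Let $(V,\pi)$ be the defining representation of $\U$, with $\bar V=\C^N$ and highest weight $\nu$. Its weights have multiplicity one. We fix a weight basis $\{w_\mu\}$ of $V$.

\section{The algebra $\C_\hbar[G]$}
\label{secA}

Put $\Q=\Ru_{21}\Ru$ and $Q=(\pi\tp\id)(\Q)$. By (\ref{R}), the entries of $Q$ lie in $\breve\U$. As in \cite[Section 8.2]{M1}, we let $\A=\C_\hbar[G]$ be the $\C[[\hbar]]$-algebra they generate. Denote by $\A^d$ the span of the products of exactly $d$ entries. It is finite and torsion free over $\C[[\hbar]]$, hence free, and $\A=\sum_{d\geqslant0}\A^d$.

Since $\Q$ commutes with $\Delta(\U)$, we have
\begin{equation}
\label{ad}
\bigl(\id\tp\ad(b)\bigr)(Q)=\pi\bigl(\gm(b^{(1)})\bigr)\,Q\,\pi(b^{(2)}),\qquad b\in\U,
\end{equation}
and likewise for every polynomial in $Q$. So $\A$ is a $\U$-module algebra and the $\A^d$ are submodules. Let $I=I_\hbar(G)$ be the subalgebra of invariants in $\A$.

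\subsection{Classical limit}

The axioms of a quasitriangular structure imply the familiar reflection equation and fusion identity,
\begin{equation}
\label{RE}
R_{21}Q_1R_{12}Q_2=Q_2R_{21}Q_1R_{12},\qquad
(\Delta\tp\id)(\Q)=\Ru_{12}^{-1}\Q_{13}\Ru_{12}\Q_{23},
\end{equation}
where $R=(\pi\tp\pi)(\Ru)=1+\hbar r+\dots$. By the first of them,
\begin{equation}
\label{comm}
[\A^1,\A^1]\subset\hbar\A^2 .
\end{equation}
Let $X$ be the matrix of coordinate functions on $G$, and let $G$ act on itself by conjugation.

\begin{lemma}
\label{sigma}
The assignment $X\mapsto\bar Q$ defines a $\g$-equivariant algebra epimorphism $\sigma\colon\C[G]\to\bar\A$.
\end{lemma}
\begin{proof}
The algebra $\bar\A$ is commutative by (\ref{comm}). By fusion, the image of $\Q$ in $\End(V^{\tp d})\tp\U$ has entries in $\A$ and equals $Q_1\cdots Q_d$ modulo $\hbar\A$. It fixes $y\tp 1$ for every invariant $y\in V^{\tp d}$, because the counit applied to the first leg of $\Q$ gives $1$. Classical invariants lift, so $\bar Q$ fixes the volume tensor and, for orthogonal or symplectic $G$, the tensor of the bilinear form. These are the defining relations of $\C[G]$. Equivariance follows from (\ref{ad}).
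\end{proof}

\subsection{Finiteness over the invariants}

Recall Hilbert's theorem: if $G$ acts rationally on a finitely generated commutative $\C$-algebra $S$, then each $S_W$ is a finitely generated $S^G$-module. Indeed, the $S$-submodule of $S\tp W^*$ generated by $(S\tp W^*)^G$ is generated by finitely many invariants, as $S$ is Noetherian. Projecting the coefficients to $S^G$ shows that they generate $(S\tp W^*)^G$ over $S^G$.

\begin{propn}
\label{finite}
Each isotypic component $\A_W$ is a finitely generated $I$-module.
\end{propn}
\begin{proof}
Consider the graded algebra $S=\oplus_{d}\,\A^d/\hbar\A^d$. By (\ref{comm}) and (\ref{ad}), it is an equivariant quotient of the polynomial ring $\C[\End(\C^N)]$. So $S_W$ is generated over $S^G$ in degrees at most $m$, for some $m$. Invariants lift, and multiplication by an invariant is a module map. Therefore
$$
\A^d_W=\sum_{i\leqslant m}(I\cap\A^{d-i})\,\A^i_W+\hbar\A^d_W,\qquad d\geqslant m .
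$$
The last summand can be dropped by the Nakayama lemma. Hence $\A_W$ is generated over $I$ by the $\C[[\hbar]]$-finite module $\sum_{i\leqslant m}\A^i_W$.
\end{proof}

\section{RE matrix on generalized Verma modules}
\label{secM}

From now on we fix $g\in T$ whose centralizer $\lf\subset\g$ is the standard Levi subalgebra with simple roots $\Pi_\lf\subset\Pi$. Let $\p$ be the corresponding parabolic subalgebra. Denote by $\nu_1,\dots,\nu_k$ the highest weights of the irreducible $\lf$-submodules of $\C^N$, numbered so that $\nu_i>\nu_j$ implies $i<j$.

\subsection{The module associated with $g$}

Choose any $s\in T$ with $s^2=g$. Since $\al(s)=\pm1$ for $\al\in\Pi_\lf$, the formulas
$$
q^{h_\mu}v=\mu(s)v,\qquad e_\al v=0\quad(\al\in\Pi),\qquad f_\al v=0\quad(\al\in\Pi_\lf)
$$
define a one dimensional module over the parabolic subalgebra of $\breve\U[\hbar^{-1}]$. Let $\hat M$ be the induced $\breve\U[\hbar^{-1}]$-module, and put
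$$
M=\U^-v=\oplus_{\bt\geqslant 0}\,\U^-_{-\bt}v\subset\hat M .
$$
The sum is direct because the $q^{h_\mu}$ separate the summands. Thus $M$ is torsion free, $M[\hbar^{-1}]=\hat M$, and $v\notin\hbar M$.

For $g=e^{h_\la}$ and $s=e^{h_\la/2}$ this is the generalized Verma module $\breve M_{\p,\la/2\hbar}$ of \cite{M1}. We introduce $\hat M$ because the $e_\al$ may act with poles in $\hbar$. The algebra $\A$ will turn out to preserve $M$.

For a weight $\mu$ of $V$ put $F_\mu=\Delta(\U^-)(w_\mu\tp v)\subset V\tp M$.

\begin{lemma}
\label{gen}
We have $V\tp M=\sum_\mu F_\mu$. Each $F_\mu$ lies in some $F_{\nu_j}$ with $\nu_j\geqslant\mu$.
\end{lemma}
\begin{proof}
For a weight vector $y\in M$ and $w\in V$,
$$
w\tp f_\al y=\Delta(f_\al)(w\tp y)-f_\al w\tp q^{-h_\al}y .
$$
The first assertion follows by induction on the degree of $y$ in the $f_\al$. If $\mu$ is not among the $\nu_j$, then $w_\mu$ is an invertible multiple of $f_\al w_{\mu+\al}$ for some $\al\in\Pi_\lf$, since this is so modulo $\hbar$. The same formula with $y=v$ then gives $F_\mu\subset F_{\mu+\al}$. Iterating, we get the second assertion.
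\end{proof}

\subsection{Triangular form of the RE matrix}

For a weight $\mu$ of $V$ set
$$
x_\mu=\mu(g)\,q^{2(\rho,\mu-\nu)+(\mu,\mu)-(\nu,\nu)}\in\C[[\hbar]].
$$

\begin{propn}
\label{triangular}
The operator $Q$ on $V\tp\hat M$ satisfies
\begin{equation}
\label{tri}
(Q-x_\mu)F_\mu\subset\hbar\sum_{\eta>\mu}F_\eta .
\end{equation}
\end{propn}
\begin{proof}
Since $Q$ commutes with $\Delta(\U^-)$, it is enough to apply it to $w_\mu\tp v$. By (\ref{R}),
$$
\Ru(w_\mu\tp v)=\mu(s)\,w_\mu\tp v .
$$
To treat $\Ru_{21}$, put $b=\Ru_1$ in the identity $1\tp b=\Delta(b^{(2)})\bigl(\gm^{-1}(b^{(1)})\tp1\bigr)$ and use $(\Delta\tp\id)(\Ru)=\Ru_{13}\Ru_{23}$. With $u$ from (\ref{u}), the result is
\begin{equation}
\label{key}
\Ru_{21}=\Delta(\Ru_1)\,(u\Ru_2\tp 1).
\end{equation}
By (\ref{R}) again,
$$
\Ru_1\tp\Ru_2w_\mu=q^{h_\mu}\tp w_\mu+\hbar\sum_{\eta>\mu}b_\eta\, q^{h_\eta}\tp w_\eta,\qquad b_\eta\in\U^- .
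$$
For $\mu=\nu$ this gives $uw_\nu=q^{-(\nu,\nu)}w_\nu$. Since $uf_\al=q^{-2(\rho,\al)}f_\al u$ by (\ref{u}), it follows that $uw_\eta=u_\eta w_\eta$ with $u_\eta=q^{2(\rho,\eta-\nu)-(\nu,\nu)}$. Now (\ref{key}) yields the following equality in $V\tp\breve\U$:
$$
\Ru_{21}(w_\mu\tp 1)=u_\mu\Delta(q^{h_\mu})(w_\mu\tp1)+\hbar\sum_{\eta>\mu}u_\eta\Delta(b_\eta q^{h_\eta})(w_\eta\tp 1).
$$
Apply the second tensor factor to $v$. The first term becomes $u_\mu q^{(\mu,\mu)}\mu(s)\,w_\mu\tp v$, and the remaining ones fall in $\hbar\sum_{\eta>\mu}F_\eta$. Finally, $\mu(s)^2u_\mu q^{(\mu,\mu)}=x_\mu$.
\end{proof}

The first consequence is that the highest vector represents the point $g$ in the classical limit.

\begin{corollary}
\label{point}
The algebra $\A$ preserves $M$. If $a\in\A$ and $\bar a=\sigma(\vf)$, then
\begin{equation}
\label{ev}
av\equiv\vf(g)\,v\mod\hbar M .
\end{equation}
The subalgebra $I$ acts on $M$ through a character $\chi\colon I\to\C[[\hbar]]$.
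\end{corollary}
\begin{proof}
By (\ref{tri}) and Lemma \ref{gen}, $Q$ preserves $V\tp M$, so its entries preserve $M$. Modulo $\hbar$, formula (\ref{tri}) gives $Q(w_\mu\tp v)\equiv\mu(g)\,w_\mu\tp v$. This is (\ref{ev}) for the coordinate functions, and hence for all $\vf$. An element of $I$ is central in $\U$. It therefore preserves the weight space $\C[[\hbar]]v$ and acts on $M=\U^-v$ by a scalar.
\end{proof}

\begin{corollary}
\label{poly}
Put $p(t)=\prod_{j=1}^k(t-x_{\nu_j})$. Then $p(Q)=0$ on $V\tp M$.
\end{corollary}
\begin{proof}
Let $E_j=F_{\nu_1}+\dots+F_{\nu_j}$ and $E_0=0$. By Lemma \ref{gen}, $E_k=V\tp M$, and $F_\eta\subset E_{j-1}$ whenever $\eta>\nu_j$. So (\ref{tri}) implies $(Q-x_{\nu_j})E_j\subset E_{j-1}$ for all $j$.
\end{proof}

\section{Quantization of conjugacy classes}
\label{secC}

\subsection{Ideals of non-exceptional classes}

Following \cite{M1}, call $g$ \emph{non-exceptional} if $G=SL(N)$, or if $1$ and $-1$ are not both eigenvalues of $g$. Every non-exceptional semisimple class contains a point of the kind fixed in Section \ref{secM}: group equal eigenvalues together, with $\pm1$ in the middle in the orthogonal and symplectic cases. For $SO(2n)$ one may also have to swap the two middle entries.

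Let $\Nc(C_g)\subset\C[G]$ be the ideal of the class $C_g$. Note that $\bar p(t)=\prod_j\bigl(t-\nu_j(g)\bigr)$, so $\bar p(g)=0$. We use two classical facts: semisimple classes are closed, \cite{B}, and invariant functions separate disjoint closed invariant subsets of an affine $G$-variety, \cite{MFK}.

\begin{propn}
\label{classical}
For non-exceptional $g$, the ideal $\Nc(C_g)$ is generated by the entries of $\bar p(X)$ and the functions $\vf-\vf(g)$, $\vf\in\C[G]^G$.
\end{propn}
\begin{proof}
These functions generate an invariant ideal $\mathfrak{a}\subset\Nc(C_g)$, which defines a subscheme $Z\supset C_g$. We first show that $T_gZ=T_gC_g$. We have $\g=\lf\oplus\m$ with $\m=(\Ad\,g-1)\g$, and $T_gC_g=g\m$. So we must show that $\xi\in\lf$ and $g\xi\in T_gZ$ imply $\xi=0$.

As $\xi$ commutes with $g$, differentiation of $\bar p(X)$ gives $\bar p{\,}'(g)\,g\xi=0$. Hence $\xi$ vanishes on every eigenspace of $g$ whose eigenvalue is a simple root of $\bar p$, that is, on every $\lf$-irreducible eigenspace. The image of $\lf$ in the endomorphisms of an eigenspace contains the special linear, symplectic or orthogonal algebra of that space. So we are done unless $G$ is orthogonal and $1$ or $-1$ is an eigenvalue of multiplicity two.

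In that case the other eigenvalues differ from $\pm1$, so $N=2n$. Exactly one of the standard coordinates $t_1,\dots,t_n$ on $T$, say $t_i$, equals $\pm1$ at $g$, and $g\xi$ is a multiple of $\partial/\partial t_i$. The Pfaffian of $X-X^{-1}$ is an invariant function whose restriction to $T$ is a non-zero multiple of $\prod_j(t_j-t_j^{-1})$. Its $t_i$-derivative at $g$ is not zero, so again $\xi=0$.

Thus $\dim T_gZ=\dim C_g$. Therefore $Z$ is smooth at $g$ and coincides with $C_g$ near $g$. The support of $\Nc(C_g)/\mathfrak{a}$ is then a closed invariant subset of $Z$ disjoint from $C_g$. Invariant functions are constant on $Z$ and cannot separate it from $C_g$, so it is empty.
\end{proof}

\subsection{The quantization theorem}

An \emph{equivariant quantization} of $\C[C_g]$ is a $\U$-module algebra, free over $\C[[\hbar]]$, whose reduction modulo $\hbar$ is $\C[C_g]$ with its $\g$-action. By the minimal polynomial of $Q$ we mean that of the operator $Q$ on $V\tp\hat M$. It divides $p$, so its coefficients lie in $\C[[\hbar]]$.

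\begin{thm}[Mudrov]
\label{main}
Let $g$ be non-exceptional. Then the image of $\C_\hbar[G]$ in $\End(M)$ is an equivariant quantization of $\C[C_g]$ along the STS bracket. The annihilator of $M$ in $\C_\hbar[G]$ is generated by $\ker\chi\subset I_\hbar(G)$ and the entries of the minimal polynomial of $Q$. The minimal polynomial may be replaced by $p$.
\end{thm}
\begin{proof}
Let $K\subset\A$ be the annihilator, and let $J$ be the ideal generated by $\ker\chi$ and the entries of $p(Q)$. Then $J\subset K$ by Corollaries \ref{point} and \ref{poly}. The ideal $J$ is $\U$-invariant by (\ref{ad}). The ideal $K$ annihilates the $\breve\U$-module $\hat M$, so it is stable under $\ad(\breve\U)$. It is graded by weights, because $\hat M$ is, and so is stable under $\ad(\h)$. Hence $K$ is $\U$-invariant too.

For $L=J,K$ let $L^\flat\subset\C[G]$ be the $\sigma$-preimage of the image of $L$ in $\bar\A$. It is a $G$-invariant ideal. We claim that
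\begin{equation}
\label{chain}
\Nc(C_g)\subset J^\flat\subset K^\flat\subset\Nc(C_g).
\end{equation}
The ideal $J^\flat$ contains the entries of $\bar p(X)$. For $\vf\in\C[G]^G$, lift $\sigma(\vf)$ to $z\in I$. Then $\chi(z)\equiv\vf(g)$ modulo $\hbar$ by (\ref{ev}), so $\vf-\vf(g)\in J^\flat$. The first inclusion now follows from Proposition \ref{classical}. Again by (\ref{ev}), the elements of $K^\flat$ vanish at $g$. By invariance they vanish on $C_g$, which is the last inclusion.

By (\ref{chain}), $K\subset J+\hbar\A$. Since $M$ is torsion free, $K\cap\hbar\A=\hbar K$, and therefore
$$
K/J=\hbar\,(K/J).
$$
The algebra $I$ acts on $\A/J$ through $\chi$. By Proposition \ref{finite}, the isotypic components of $\A/J$, and hence those of $K/J$, are finite over $\C[[\hbar]]$. The Nakayama lemma gives $K=J$. The ideal defined with the minimal polynomial in place of $p$ lies between $J$ and $K$, so it also equals $K$.

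The isotypic components of $\A/K\subset\End(M)$ are finite and torsion free, so $\A/K$ is free over $\C[[\hbar]]$. Its reduction modulo $\hbar$ is $\C[G]/K^\flat=\C[C_g]$. The first order term of the reflection equation (\ref{RE}) gives the bracket
$$
\{X_1,X_2\}=X_2r_{21}X_1+X_2X_1r_{12}-r_{21}X_1X_2-X_1r_{12}X_2,
$$
which is the matrix form of the STS bracket.
\end{proof}

\begin{remark}
We did not assume that $\sigma$ is injective, but this follows. By (\ref{chain}), $\ker\sigma$ vanishes on all non-exceptional semisimple classes, and their union is dense in $G$. So $\bar\A\simeq\C[G]$.

Suppose that one prefers to define $\C_\hbar[G]$ abstractly, as a $\C[[\hbar]]$-free deformation of $\C[G]$ that maps onto $\A$ by sending its generating matrix to $Q$. This map reduces to $\sigma$, and $\A$ is torsion free. Its kernel is thus equal to its own multiple by $\hbar$, and is zero. So the theorem holds with either definition.
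\end{remark}

\subsection{Polynomials for the classical series}

We conclude by writing out $p$. Normalize the inner product so that $(\ve_i-\ve_j,\ve_i-\ve_j)=2$ for the standard weights of $SL(N)$, and so that the standard weights $\ve_i$ are orthonormal for the other groups. Let the diagonal of $g$ begin with blocks of eigenvalues $c_1,\dots,c_\ell$ and sizes $n_1,\dots,n_\ell$. Put $m_i=n_1+\dots+n_i$ and $m_0=0$.

For $G=SL(N)$, with $m_\ell=N$, we get
$$
p(t)=\prod_{i=1}^\ell\bigl(t-c_iq^{-2m_{i-1}}\bigr).
$$
For orthogonal and symplectic $G$, let $c_i\ne\pm1$ for $i\geqslant 1$. These blocks are followed by a middle block of size $N-2m_\ell$ with eigenvalue $c_0=\pm1$, and then by their inverses. We get
$$
p(t)=\bigl(t-c_0q^{-2m_\ell}\bigr)\prod_{i=1}^\ell\bigl(t-c_iq^{-2m_{i-1}}\bigr)\bigl(t-c_i^{-1}q^{2(m_i-N+\delta)}\bigr),
$$
where $\delta=1$ for $SO(N)$ and $\delta=-1$ for $Sp(N)$. The first factor is omitted if the middle block is empty. For $SO(2n)$ with a middle block of size two, it occurs in $p$ twice. One copy then suffices: the weights $\pm\ve_n$ are incomparable, so they can be put in the same step of the filtration in Corollary \ref{poly}.

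\end{document}
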